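\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\height}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Epsilon multiplicity is a limit]{A short proof that the epsilon multiplicity of a module is a limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of Cutkosky's theorem on the growth of saturated powers of modules. For an ideal $I$ of a local ring $(R,\mm)$, the function in question is the length of $(I^k:_R\mm^\infty)/I^k$. The algebra $\bigoplus_k (I^k:_R\mm^\infty)$ need not be Noetherian, so the theory of Hilbert polynomials does not apply to it. We show that an elementary inequality between values of such length functions is enough to control their growth.

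Let $(R,\mm)$ be a Noetherian local domain of dimension $d\ge 1$ with quotient field $L$, and write $\lambda$ for length over $R$. Fix a free $R$-module $F$ of finite rank and a submodule $E$ of rank $e$. Write $S=\operatorname{Sym}(F)=\bigoplus_{k\ge0}F^k$, and let $A=\bigoplus_{k\ge 0}E^k$ be the $R$-subalgebra of $S$ generated by $E$. The saturation $E^k:_{F^k}\mm^\infty$ consists of those elements of $F^k$ which some power of $\mm$ multiplies into $E^k$.

\begin{Theorem}\label{Main}
Assume that $R$ is excellent; for instance, $R$ may be essentially of finite type over any field. Then the limit
$$
\lim_{k\to\infty}\frac{\lambda\big((E^k:_{F^k}\mm^\infty)/E^k\big)}{k^{d+e-1}}
$$
exists and is finite.
\end{Theorem}

Theorem \ref{Main} follows from Lemma \ref{Sat} and Theorem \ref{Limit}.

The main theorem of \cite{C1} is the case where $R$ has depth at least $2$ and is essentially of finite type over a field $K$, with $K$ of characteristic zero, or with $K$ perfect and $R/\mm$ algebraic over $K$. The proof there passes to a projective compactification of a blow up, and uses Fujita's vanishing and approximation theorems. Homogeneous ideals had been treated earlier by Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST}, who also found an example with an irrational limit.

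Later work has weakened the hypotheses, and it is the proof of Theorem \ref{Main}, not its statement, that we offer as new. Cutkosky treated ideals \cite{C2} and then modules \cite{C3} over analytically unramified rings, and Das \cite{D1}, \cite{D2} treated pairs of reduced graded algebras. These proofs have three main ingredients. Swanson's theorem on primary decompositions of powers \cite{S} expresses the length as a difference of two lengths truncated by $\mm^{ck}$. An Izumi type comparison of the $\mm$-adic topology with that of a valuation converts these into counts of points in semigroups. The counts are then evaluated by the theory of Okounkov bodies \cite{O}, \cite{LM}, \cite{KK}. The recent extension to ideals in all Noetherian local rings \cite{C4} is a reduction to a result of \cite{CL}, which is also proven with Okounkov bodies. We consider only domains.

Our proof needs none of these three ingredients, and no projective geometry. Put $n=d+e-1$. Up to an error $O(k^{n-1})$, the length in Theorem \ref{Main} is a finite sum of functions $h(k)$, each measuring poles along one prime divisor of the normalization of $A$. A product of elements with poles again has a pole, so no truncation is required. Taking $s$-th powers and multiplying by $s^n$ monomials, we find constants $c$ and $q$ such that
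$$
h(N)\ge s^n\,h(k)\qquad\mbox{whenever $N\ge s(k+c)$ and $s\equiv 1 \pmod q$.}
$$
This inequality forces $h(k)/k^n$ to converge.

Several of the ideas are borrowed. The divisors are Rees valuations \cite{R}. Computing lengths with a valuation of maximal rank is Okounkov's method, and the device of weighting each value by the length of its graded piece, which allows arbitrary residue fields, is from \cite{C2}. Lemma \ref{Hilbert} is a standard estimate, used also in \cite{C1}, \cite{D2} and \cite{C4}. The inequality above imitates comparisons of lengths by the Frobenius map in characteristic $p$ (see for example \cite{PT}), and the way it is used is that of Fekete's lemma on superadditive sequences.

Since $H^0_\mm(F^k/E^k)=(E^k:_{F^k}\mm^\infty)/E^k$, the theorem can be restated in terms of the epsilon multiplicity of Ulrich and Validashti \cite{UV}.

\begin{Corollary}
If $R$ is excellent, then the limit superior which defines the epsilon multiplicity of $E\subset F$ is a limit:
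$$
\varepsilon(E)=\lim_{k\to\infty}\frac{(d+e-1)!}{k^{d+e-1}}\,\lambda\big(H^0_\mm(F^k/E^k)\big)\in\RR.
$$
\end{Corollary}

In Section \ref{Ext} we show that the same argument gives the second theorem of \cite{C1}, again without restrictions on the ground field.

\begin{Theorem}\label{Main2}
If $R$ is excellent and $d\ge 2$, then $\lambda(H^1_\mm(E^k))/k^{d+e-1}$ has a finite limit as $k\to\infty$.
\end{Theorem}

\section{Preliminaries}

From now on $R$ is excellent. If $e=0$, the modules in Theorems \ref{Main} and \ref{Main2} vanish for $k\ge1$, so we assume that $e\ge 1$. Put
$$
n=d+e-1\ge 1,\qquad \kappa=R/\mm,\qquad A_k=E^k,\qquad S_L=S\otimes_RL=\bigoplus_{k\ge0}F^k_L.
$$
The ring $A$ is a domain, and $A\otimes_RL$ is a polynomial ring in $e$ variables over $L$. Let $Q$ be the quotient field of $A$, and let $\overline A$ be the integral closure of $A$ in $Q$. The residue field of a prime $P$ is denoted by $\kappa(P)$.

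Besides the existence of Hilbert polynomials, we use the following standard facts.

\begin{enumerate}
\item[(F1)] The normalization of a domain of finite type over an excellent ring is a finite module over that domain \cite[7.8.3]{EGA}.
\item[(F2)] (Dimension formula, \cite[Theorem 15.6]{M}.) If $T\supset R$ is a domain of finite type over $R$ and $P$ is a prime of $T$ containing $\mm$, then $\height P+\trdeg_\kappa\kappa(P)=d+\trdeg_RT$. For $T=A$ or $T=\overline A$ the right side is $n+1$.
\item[(F3)] A Noetherian normal domain is the intersection of its localizations at height one primes, and these are discrete valuation rings \cite[\S 11]{M}.
\item[(F4)] A valuation of a field extends to any finite field extension, and the old value group has finite index in the new one \cite[Chapter VI]{ZS}.
\end{enumerate}

\begin{Lemma}\label{Hilbert}
If $M$ is a finitely generated graded $A$-module, then $\lambda(H^0_\mm(M_k))=O(k^{n-1})$.
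\end{Lemma}

\begin{proof}
The graded submodule $H^0_\mm(M)$ is finitely generated, so it is a module over $A/\mm^jA$ for some $j$. Every prime of $A$ containing $\mm$ has positive height, so $\dim A/\mm^jA\le n$ by (F2). Hence the Hilbert polynomial of $H^0_\mm(M)$ has degree at most $n-1$.
\end{proof}

Call a graded ring $B=\bigoplus_{k\ge 0}B_k$ with $A\subset B\subset S_L$ \emph{admissible} if
\begin{enumerate}
\item[(a)] each element of $B/A$ is killed by a power of $\mm$, and
\item[(b)] there is a nonzero $x\in\mm$ such that $x^kB_k\subset A_k$ for all $k$.
\end{enumerate}
Such a ring is contained in $Q$.

\begin{Lemma}\label{Sat}
$B=\bigoplus_{k\ge0}(E^k:_{F^k}\mm^\infty)$ is an admissible ring.
\end{Lemma}

\begin{proof}
If $\mm^if\subset A$ and $\mm^jg\subset A$, then $\mm^{i+j}fg\subset A$. So $B$ is a ring, and (a) holds by definition. Choose an $L$-basis $z_1,\ldots,z_\gamma$ of $F\otimes_RL$ with $z_1,\ldots,z_e\in E$, and a nonzero $x\in\mm$ with $xF\subset Rz_1+\cdots+Rz_\gamma$. Let $f\in B_k$. Then $x^kf\in R[z_1,\ldots,z_\gamma]$, because $f\in F^k$. Also $x^kf\in A\otimes_RL=L[z_1,\ldots,z_e]$, by (a). The $z_i$ are algebraically independent over $L$, so $x^kf\in R[z_1,\ldots,z_e]\subset A$.
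\end{proof}

\begin{Lemma}\label{Bound}
If $B$ is admissible, then $\lambda(B_k/A_k)=O(k^n)$.
\end{Lemma}

\begin{proof}
Multiplication by $x^k$ embeds $B_k/A_k$ in $H^0_\mm(A_k/x^kA_k)$. The module $A_k/x^kA_k$ has a filtration with $k$ quotients, all isomorphic to $A_k/xA_k$. Since $H^0_\mm$ is left exact,
$$
\lambda(B_k/A_k)\le k\,\lambda\big(H^0_\mm(A_k/xA_k)\big).
$$
Now apply Lemma \ref{Hilbert} to $A/xA$.
\end{proof}

\section{Asymptotic growth}

\begin{Proposition}\label{Poles}
Let $C$ be an admissible ring, let $P$ be a height one prime of $\overline A$ containing $\mm$, and put $V=\overline A_P$. Define
$$
h(k)=\lambda\big(C_k/(C_k\cap V)\big).
$$
Then $h(k)/k^n$ has a finite limit as $k\to\infty$.
\end{Proposition}

\begin{proof}
Since $A_k\subset C_k\cap V$, Lemma \ref{Bound} shows that $h(k)$ is finite and is $O(k^n)$. Let $v:Q^*\to\ZZ$ be the valuation of $V$. If $C\subset V$ then $h=0$. So we may assume that there is an element $u\in C_l$, for some $l$, with $v(u)<0$.

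We first refine $v$. By (F2), $\trdeg_\kappa\kappa(P)=n$. By (F1), $\kappa(P)$ is finite over the field generated over $\kappa$ by the residues of the elements of $E$. Hence there are $y_1,\ldots,y_n\in E$ whose residues $\overline y_i$ are algebraically independent over $\kappa$, with $\kappa(P)$ finite over $\kappa(\overline y_1,\ldots,\overline y_n)$. In particular $v(y_i)=0$. Sending a nonzero polynomial in the $\overline y_i$ to its lexicographically least exponent defines a valuation of $\kappa(\overline y_1,\ldots,\overline y_n)$ with value group $\ZZ^n$. By (F4) it extends to a valuation $w$ of $\kappa(P)$, whose value group $G$ contains $\ZZ^n$ with finite index. Let $\pi$ be a uniformizer of $V$, order $\Lambda=\ZZ\times G$ lexicographically, and let $\nu:Q^*\to\Lambda$ be the composite valuation
$$
\nu(f)=\Big(v(f),\ w\big(\overline{f\pi^{-v(f)}}\big)\Big).
$$
It is nonnegative on $R$, being zero on units and positive on $\mm$. The values $\nu(y_1),\ldots,\nu(y_n)$ are the standard basis of $0\times\ZZ^n$, and $\nu(u)$ has nonzero first coordinate. Thus
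$$
\nu(u),\ \nu(y_1),\ \ldots,\ \nu(y_n)
$$
is a basis of a subgroup $H\subset\Lambda$ of finite index. Let $q$ be this index, and put $c=l+n$.

Next we express $h$ in terms of $\nu$. With the convention $\nu(0)=\infty$, define
$$
\Gamma_k=\{\nu(f)\mid f\in C_k,\ v(f)<0\},\qquad
C_k(a)=\frac{\{f\in C_k\mid \nu(f)\ge a\}}{\{f\in C_k\mid \nu(f)>a\}}\quad(a\in\Lambda).
$$
As $a$ runs through $\Gamma_k$, the $R$-modules $\{f\in C_k\mid\nu(f)\ge a\}$ form a chain of distinct modules between $C_k\cap V$ and $C_k$. So $\Gamma_k$ is finite. This chain filters $C_k/(C_k\cap V)$ with quotients $C_k(a)$, and therefore
\begin{equation}\label{sum}
h(k)=\sum_{a\in\Gamma_k}\lambda(C_k(a)).
\end{equation}

We now prove that, for positive integers $k$, $s$ and $N$,
\begin{equation}\label{dilate}
h(N)\ge s^n\,h(k)\qquad\mbox{if $N\ge s(k+c)$ and $s\equiv1\pmod q$.}
\end{equation}
For each of the $s^n$ vectors $\alpha=(\alpha_0,\ldots,\alpha_{n-1})\in\{0,\ldots,s-1\}^n$, set
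$$
\alpha_n=N-sk-l\alpha_0-\alpha_1-\cdots-\alpha_{n-1}\ge 0,\qquad
g_\alpha=u^{\alpha_0}y_1^{\alpha_1}\cdots y_n^{\alpha_n}.
$$
Then $g_\alpha\in C_{N-sk}$ and $v(g_\alpha)\le0$. Given $a\in\Gamma_k$, choose $f\in C_k$ with $\nu(f)=a$. The element $f^sg_\alpha$ lies in $C_N$ and has $v(f^sg_\alpha)<0$, so $sa+\nu(g_\alpha)\in\Gamma_N$. Moreover, multiplication by $f^{s-1}g_\alpha$ induces an injection of $R$-modules
$$
C_k(a)\hookrightarrow C_N\big(sa+\nu(g_\alpha)\big).
$$
By (\ref{sum}), the inequality (\ref{dilate}) will follow once we know that different pairs $(a,\alpha)$ give different values $sa+\nu(g_\alpha)$. Suppose that
$$
s(a-a')=\nu(g_{\alpha'})-\nu(g_\alpha).
$$
The right side is in $H$, and $s$ is prime to the order $q$ of $\Lambda/H$, so $a-a'\in H$. Comparing coordinates in our basis of $H$, we see that $s$ divides every $\alpha_i'-\alpha_i$. Hence $\alpha_i=\alpha'_i$ for $0\le i\le n-1$. Then $g_\alpha=g_{\alpha'}$, and $a=a'$ because $H$ is torsion free. This proves (\ref{dilate}).

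Finally, fix $k$. For large $N$, apply (\ref{dilate}) with the greatest $s\equiv 1\pmod q$ such that $s(k+c)\le N$. Since $s/N\to1/(k+c)$ as $N\to\infty$, we get
\begin{equation}\label{fekete}
\liminf_{N\to\infty}\frac{h(N)}{N^n}\ge\frac{h(k)}{(k+c)^n}.
\end{equation}
The constant $c$ does not depend on $k$. Taking the limit superior over $k$ therefore gives $\liminf h(N)/N^n\ge\limsup h(k)/k^n$.
\end{proof}

\begin{Theorem}\label{Limit}
If $B$ is admissible, then $\lambda(B_k/A_k)/k^n$ has a finite limit as $k\to\infty$.
\end{Theorem}

\begin{proof}
By (F1), $\overline A$ is a Noetherian normal domain. Its height one primes containing $\mm$ are minimal over the nonzero ideal $\mm\overline A$, so they form a finite, possibly empty, list $P_1,\ldots,P_r$. Let $V_i=\overline A_{P_i}$, and for $0\le i\le r$ put
$$
C^{(i)}=\bigoplus_{k\ge0}\,(B_k\cap V_1\cap\cdots\cap V_i).
$$
These are graded rings between $A$ and $B=C^{(0)}$, so they are admissible. We have
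\begin{equation}\label{decomp}
\lambda(B_k/A_k)=\sum_{i=1}^r\lambda\big(C^{(i-1)}_k/(C^{(i-1)}_k\cap V_i)\big)+\lambda\big(C^{(r)}_k/A_k\big).
\end{equation}
By Proposition \ref{Poles}, each term of the sum over $i$, divided by $k^n$, has a finite limit.

It remains to bound the last term. If $P$ is any other height one prime of $\overline A$, then some element of $\mm$ is a unit in $\overline A_P$, so $B\subset\overline A_P$ by (a). Hence $C^{(r)}\subset\overline A$ by (F3). By (F1), $C^{(r)}/A$ is then a finitely generated graded $A$-module. It is $\mm$-torsion by (a), so Lemma \ref{Hilbert} gives $\lambda(C^{(r)}_k/A_k)=O(k^{n-1})$.
\end{proof}

Applying Theorem \ref{Limit} to the ring of Lemma \ref{Sat} proves Theorem \ref{Main}.

\begin{Remark}
The proof also gives a one-sided error estimate. If $\theta$ is the limit in Theorem \ref{Limit}, then applying (\ref{fekete}) to each term of the sum in (\ref{decomp}) yields $\lambda(B_k/A_k)\le\theta k^n+O(k^{n-1})$.
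\end{Remark}

\section{Extension to first local cohomology}\label{Ext}

In this section we prove Theorem \ref{Main2}, so we assume that $d\ge2$. Put $B_0=R$ and $B_k=E^k:_{F^k_L}\mm^\infty$ for $k\ge1$. A nonzero element of $\mm$ acts invertibly on $F_L^k$, so all local cohomology of $F^k_L$ vanishes. Thus for $k\ge1$,
$$
H^1_\mm(E^k)\cong H^0_\mm(F^k_L/E^k)=B_k/A_k.
$$
As in Lemma \ref{Sat}, $B=\bigoplus_kB_k$ is a graded ring satisfying (a). By Theorem \ref{Limit}, it is enough to check (b).

Let $\overline R$ be the normalization of $R$. By (F1), there is a nonzero $z\in R$ with $z\overline R\subset R$. By (F2), the primes of $\overline R$ containing $\mm$ have height $d\ge 2$. So $R:_L\mm^\infty$ lies in the localization of $\overline R$ at every height one prime, and hence in $\overline R$ by (F3).

Now let $f\in B_k$ with $k\ge1$. The coordinates of $f$ in a basis of $F^k$ belong to $R:_L\mm^\infty$, so $zf\in F^k$. Therefore $zf\in E^k:_{F^k}\mm^\infty$. With $x$ as in Lemma \ref{Sat}, we conclude that $(xz)^kf\in A_k$. Thus (b) holds with the element $xz$, and Theorem \ref{Main2} follows.

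\end{document}
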